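\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}

\title{Tsirelson's Problem with Few Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem $\mathrm{MIP}^*=\mathrm{RE}$, the set $C_{qa}(n,k)$ of approximately finite dimensional correlations differs from the set $C_{qc}(n,k)$ of commuting operator correlations when the number $n$ of measurements and the number $k$ of outcomes are large enough. We study how small an experiment can separate the two models.

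We determine the least number of measurements: it is two. It suffices that each party has one measurement with $2$ outcomes and one with $94$. We also show that $47$ binary measurements suffice. The size of the original counterexample plays no role in these bounds, because we store its description in a single angle.

We then solve the one sided problem, in which only the scenario of the first party is fixed. The two models agree for every scenario of the second party if and only if the first party has a single measurement or two binary measurements.
\end{abstract}
\maketitle

Tsirelson's problem asks whether every correlation produced by two commuting families of measurements is a limit of correlations produced on finite dimensional tensor products. For $n$ measurements with $k$ outcomes on each side, this is the equality $C_{qa}(n,k)=C_{qc}(n,k)$. It holds when $n=1$ and when $n=k=2$. Its validity for all $n$ and $k$ is equivalent to Kirchberg's conjecture (\cite{Fr}, \cite{Ju}, \cite{Oz}), and it was refuted by Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}.

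This leaves the problem of finding the smallest experiments in which the equality fails (see \cite{CQK} for the physical motivation). No bound on $n$ or $k$ is proved in \cite{JNVWY}, where $10^{20}$ is suggested as a safe estimate. Natarajan and Zhang \cite{NZ} showed that the undecidability theorem of \cite{JNVWY} persists with a constant number of questions. To our knowledge it was not known whether the equality can fail with two measurements, or with three binary measurements on one side. Small examples are known for the different question of whether the finite dimensional correlations form a closed set \cite{DPP}.

\medskip

Our starting point is an idea of Kavruk \cite[Sec.~5]{Ka}. He reduced Kirchberg's conjecture to the five dimensional operator system spanned by two free unitaries, their adjoints and the unit. His principle is that a small operator system which contains enough unitaries controls the algebra it generates, since a unital completely positive map that keeps them unitary is multiplicative. Reductions to small operator systems also underlie the recent solution of the Smith--Ward problem (\cite{Sc}, \cite{Ha}). Kavruk's argument uses all matrix levels, as do the matrix valued forms of Tsirelson's problem in \cite{Fr} and \cite{Ju}. A correlation sees only the ground level. We carry the principle down to that level by making the measurements supply the missing matrices.

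\medskip

Section 1 contains the preliminaries. In Section 2 we give a ground level version of the principle of enough unitaries, and we rewrite the counterexample of \cite{JNVWY} as a single word in two signs. In Section 3 this word becomes the itinerary of a periodic point of a tent map, and a fixed system of symmetries reads it back from that point. We obtain:

\begin{theorem}\label{A}
$C_{qa}(47,2)\neq C_{qc}(47,2)$.
\end{theorem}

In Section 4 we show that every set of quantum correlations is an affine section of one with two measurements on each side, one of which is binary. This settles the question of the number of measurements.

\begin{theorem}\label{B}
The following are equivalent for an integer $n\geq 1$:
\begin{enumerate}
\item $C_{qa}(n,k)=C_{qc}(n,k)$ for every $k$.
\item $C_{qa}(n,94)=C_{qc}(n,94)$.
\item $n=1$.
\end{enumerate}
\end{theorem}

Sections 5 and 6 treat the one sided problem. We describe the measurements of one party by the list $\bk=(k_1,\dots,k_n)$ of their numbers of outcomes.

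\begin{theorem}\label{C}
The following are equivalent for a scenario $\bk$:
\begin{enumerate}
\item $C_{qa}(\bk,\bl)=C_{qc}(\bk,\bl)$ for every scenario $\bl$.
\item $C_{qa}(\bk,\bl)=C_{qc}(\bk,\bl)$ for every scenario of the form $\bl=(3,\dots,3)$.
\item $\bk$ consists of one measurement, or $\bk=(2,2)$.
\end{enumerate}
\end{theorem}

All three theorems use the existence of a counterexample from \cite{JNVWY}, and nothing about its construction. The number two in Theorem \ref{B} and the dichotomy in Theorem \ref{C} are sharp. We do not claim this for $47$ and $94$. Finitely many pairs $(n,k)$, among them $(3,2)$, remain undecided.

\section{Preliminaries}

A \textit{tracial algebra} is a nonzero von Neumann algebra with a faithful normal tracial state, always written $\tau$. We put $\|x\|_p=\tau(|x|^p)^{1/p}$. A tracial algebra is \textit{embeddable} if each of its countably generated von Neumann subalgebras has a trace preserving embedding into an ultrapower of the hyperfinite II$_1$ factor. Embeddability passes to tracial ultraproducts and to nonzero corners with the normalized trace. A \textit{symmetry} is a selfadjoint unitary. Matrix units are written $E_{ij}$.

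\subsection{Correlations}

A \textit{POVM} is a finite family of positive elements with sum $1$, and a \textit{PVM} is a POVM of projections, some of which may be zero. A \textit{scenario} is a list $\bk=(k_1,\dots,k_n)$ of integers $k_x\geq2$. Let $\cl A_{\bk}$ be the universal unital C*-algebra generated by $n$ PVMs $(e_{xa})_{a=1}^{k_x}$, and let $\cl F_{\bk}$ be the operator system they span.

A state $\omega$ on $\cl A_{\bk}\otimes_{\max}\cl A_{\bl}$ defines the correlation
$$
p(a,b|x,y)=\omega(e_{xa}\otimes e_{yb}).
$$
These correlations form the set $C_{qc}(\bk,\bl)$. Those which come from states on $\cl A_{\bk}\otimes_{\min}\cl A_{\bl}$ form $C_{qa}(\bk,\bl)$. The latter is the closure of the set $C_q(\bk,\bl)$ of correlations of POVMs on a tensor product of two finite dimensional Hilbert spaces (\cite{Fr}, \cite{Ju}). We write $C_t(n,k)$ when $\bk=\bl=(k,\dots,k)$ has $n$ entries.

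Any $n$ POVMs of the right sizes in a unital C*-algebra are the images of the generators under a unital completely positive map on $\cl A_{\bk}$ \cite{Bo}. So we may use POVMs in arbitrary unital C*-algebras in both definitions. If $C_{qa}\neq C_{qc}$ for a pair of scenarios, then the same holds after adding measurements or outcomes: pad a correlation with trivial measurements and zero projections, and recover it by forgetting measurements and merging outcomes.

If $(P_{xa})_a$ and $(Q_{yb})_b$ are PVMs in a tracial algebra $M$, then $\tau(P_{xa}Q_{yb})$ is a correlation in $C_{qc}$, realized by left and right multiplication on $L^2(M)$. In the other direction we use the following standard argument (compare \cite{PSSTW}, \cite{KPS}).

\begin{lemma}\label{trace}
Let $\cl A,\cl B$ be unital C*-algebras and $\omega$ a state on $\cl A\otimes_{\max}\cl B$. Suppose that $\cl A$ is generated as a unital C*-algebra by selfadjoint elements $a$, for each of which there is a selfadjoint $b\in\cl B$ with $\omega((a\otimes1-1\otimes b)^2)=0$. Then $\tau=\omega(\,\cdot\otimes1)$ is a trace. If $\omega$ factors through $\cl A\otimes_{\min}\cl B$, then $\pi_\tau(\cl A)''$ is embeddable.
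\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\omega(Ta\otimes1)=\omega(T\otimes b)=\omega(aT\otimes1)\qquad(T\in\cl A),
$$
which proves the first assertion. In the second case represent $\cl A\subset B(H)$ and extend $\omega$ to a state on $B(H)\otimes_{\min}\cl B$. The same identity now holds for all $T\in B(H)$, so $\tau$ is an amenable trace. By \cite[Thm.~6.2.7]{BO} there are unital completely positive maps from $\cl A$ to matrix algebras which are asymptotically trace preserving and asymptotically multiplicative in $\|\cdot\|_2$. They embed $\pi_\tau(\cl A)''$ into a tracial ultraproduct of matrix algebras.
\end{proof}

\subsection{The Counterexample}

By \cite{JNVWY} there is a synchronous game with a perfect strategy in $C_{qc}$ and none in $C_{qa}$. In terms of traces (\cite{PSSTW}, \cite{KPS}) this reads as follows.

\begin{theorem}[Ji, Natarajan, Vidick, Wright, Yuen]\label{MIP}
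There are an integer $m$, a partition of $\{1,\dots,m\}$ into blocks, and a set $\cl E$ of two element subsets of $\{1,\dots,m\}$ such that the system
\begin{equation}\label{system}
q_j=q_j^*=q_j^2,\qquad \sum_{j\in C}q_j=1\ \text{ for each block }C,\qquad q_iq_j=0\ \text{ for }\{i,j\}\in\cl E
\end{equation}
has a solution in a tracial algebra and has no solution in an embeddable one.
\end{theorem}

Throughout the paper we fix a solution $q_1,\dots,q_m$ in a tracial algebra $M_0$.

\section{Enough Symmetries and Closed Walks}

\subsection{Enough Symmetries}\label{enough}

Let $u_1,\dots,u_n$ and $u_1',\dots,u_n'$ be symmetries in tracial algebras $M$ and $N$, and put $u_0=1$, $u_0'=1$. We say that the two families have the \textit{same Gram matrix} if
$$
\tau(u_xu_y)=\tau(u_x'u_y')\qquad(0\leq x,y\leq n).
$$
In this case $u_x\mapsto u_x'$ extends to a linear map $v\mapsto v'$ on the real span $V$ of $u_0,\dots,u_n$, with $\tau(v'w')=\tau(vw)$. In particular all linear relations are preserved.

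Call a symmetry $u\in V$ \textit{good} if $u'$ is a symmetry. The \textit{witness} of two commuting symmetries $2p-1$ and $2q-1$ is the symmetry $2pq-1$. The next lemma takes the place of the multiplicative domain argument in \cite{Ka}.

\begin{lemma}\label{witness}
Let $u,v\in V$ be good symmetries.
\begin{enumerate}
\item If $u$ and $v$ commute and their witness is a good symmetry in $V$, then $uv\in V$ and $(uv)'=u'v'=v'u'$. In particular $uv$ is good.
\item If $u$ and $v$ anticommute and $(u+v)/\sqrt2$ is good, then $u'$ and $v'$ anticommute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u=2p-1$, $v=2q-1$ and $r=pq$. Then $p',q',r'$ are projections. Since $\tau(r'p')=\tau(r'q')=\tau(r')$, we have $r'\leq p'$ and $r'\leq q'$. Since $\tau((p'-r')(q'-r'))=0$, the projections $p'-r'$ and $q'-r'$ are orthogonal. Hence $p'q'=r'=q'p'$.

(2) Expand $(u'+v')^2=2$.
\end{proof}

\subsection{Closed Walks}

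Let $\Gamma=\bb Z_2*\bb Z_2*\bb Z_2$, with generators $d_1,d_2,d_3$. An element $F$ of the group algebra can be evaluated at any triple $d$ of symmetries, and we write $F(d)$ for the result. We call a triple $d$ in a tracial algebra \textit{balanced} if $\tau(d_1)=0$.

\begin{lemma}\label{positive}
There are $\delta>0$ and an element $F\in\bb Z[\Gamma]$ with nonnegative coefficients and $d_1F=F$ such that
\begin{enumerate}
\item $F(d)=0$ for some balanced triple $d$ in a tracial algebra $M_1$,
\item $\|F(d')\|_2\geq\delta$ for every balanced triple $d'$ in an embeddable algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following selfadjoint contractions in $M_m(M_0)$:
$$
X_1=-\frac1m\sum_{j=1}^m jE_{jj},\qquad
X_2=\frac13\Big(\sum_{j=1}^mE_{jj}\otimes q_j+\sum_{j=1}^{m-1}(E_{j,j+1}+E_{j+1,j})\Big).
$$
The unital $\bb Q$-algebra they generate contains each $E_{jj}$, hence all matrix units, and hence each $1\otimes q_j$. Express the elements $1\otimes q_j$ as polynomials in $X_1,X_2$ and substitute in \eqref{system}. We obtain finitely many polynomials $r\in\bb Q\langle x_1,x_2\rangle$ which vanish at $(X_1,X_2)$ and have no common selfadjoint zero in an embeddable algebra.

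The polynomial
$$
r_0=\prod_{j=1}^m\Big(1+\frac mjx_1\Big)=1+g
$$
vanishes at $X_1$, and $g$ has nonnegative coefficients. Write each $r$ as $r^+-r^-$, where $r^\pm$ have nonnegative coefficients, and put $\tilde r=r^++gr^-$. Then $\tilde r$ and $r$ agree wherever $r_0$ vanishes. So
$$
f=r_0^*r_0+\sum_r\tilde r^{\,*}\tilde r
$$
has nonnegative rational coefficients, vanishes at $(X_1,X_2)$, and has no selfadjoint zero in an embeddable algebra.

Put $\Pi=(1+d_1)/2$ and let $F$ be a positive multiple of $\Pi f(\Pi d_2\Pi,\Pi d_3\Pi)$ with integer coefficients. For (1), let $M_1$ be the algebra of $2\times2$ matrices over $M_m(M_0)$ and take
$$
d_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
d_{k+1}=\begin{pmatrix}X_k&(1-X_k^2)^{1/2}\\(1-X_k^2)^{1/2}&-X_k\end{pmatrix}\quad(k=1,2).
$$
If $d'$ is a balanced triple in an embeddable algebra, then $\Pi(d')$ defines a nonzero embeddable corner, so $F(d')\neq0$. The uniform bound in (2) follows by taking an ultraproduct.
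\end{proof}

Set
$$
g_0^+=d_1,\qquad g_0^-=d_2,\qquad g_1^+=1,\qquad g_1^-=d_3.
$$
A sequence of signs $\eta=(\eta_0,\dots,\eta_{L-1})$ of even length defines elements of $\Gamma$ by
$$
g_j=g_{j\bmod2}^{\eta_j},\qquad w_0=1,\qquad w_{j+1}=g_jw_j.
$$
We call $\eta$ a \textit{closed walk} if $w_L=1$. In that case we index by $\bb Z_L$ and put $S=\sum_{j\in\bb Z_L}w_j$. A closed walk has an even number of minus signs, as one sees from the character $d_1\mapsto1$, $d_2,d_3\mapsto-1$.

\begin{proposition}\label{walk}
Let $d$ be the triple in Lemma \ref{positive}(1). There is a closed walk $\eta$, fixed by no nontrivial cyclic shift, such that
$$
\|S(d)\|_2<\|S(d')\|_2
$$
for every balanced triple $d'$ in an embeddable algebra.
\end{proposition}

\begin{proof}
Two steps starting at an even time multiply by $d_1$, $d_2$, $d_3d_1$ or $d_3d_2$, and these elements generate $\Gamma$ as a monoid. So there is a closed walk, of length $L_0$ say, which contains a minus sign and visits every element of the support of $F$ at an even time.

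Inserting four plus signs at an even time $j$ gives another closed walk and adds $2(1+d_1)w_j$ to $S$. Fix an integer $k$ with $2k\delta>L_0+4$. For each $w$ which occurs in $F$ with coefficient $c>0$, make $kc$ insertions at a visit to $w$. This adds $2k(1+d_1)F=4kF$ to $S$.

Now choose a longest cyclic run of plus signs. It has length at least four, so we can make one more insertion in it. It becomes the only longest run, and therefore no nontrivial cyclic shift fixes the resulting walk. We have $S=S_0+4kF$, where $S_0$ is a sum of $L_0+4$ group elements. Thus
$$
\|S(d)\|_2\leq L_0+4<4k\delta-(L_0+4)\leq\|S(d')\|_2. \qedhere
$$
\end{proof}

\section{Forty-Seven Binary Measurements}

Correlations of a fixed size can certify objects of unbounded size. Man\v cinska, Prakash and Schafhauser \cite{MPS} certify states of arbitrarily large dimension in this way, and Fu, Miller and Slofstra \cite{FMS} encode the input of a machine in an angle. We also encode in an angle. Ours holds the whole walk of Proposition \ref{walk}, and one linear relation extracts its signs in turn.

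\begin{theorem}\label{gram}
There are $47$ symmetries in a tracial algebra such that no family of symmetries in an embeddable algebra has the same Gram matrix.
\end{theorem}

We fix the walk $\eta$ and the triple $d$ in $M_1$ given by Proposition \ref{walk}. The proof occupies the next three subsections.

\subsection{The Angles}

The maps $\lambda\mapsto\pm(\lambda-3)/4$ are strict contractions of $[-1,1]$ into itself. A fixed point of the appropriate composition gives numbers $\lambda_j\in[-1,1]$, $j\in\bb Z_L$, with
\begin{equation}\label{tent}
\lambda_{j+1}=3+4\eta_j\lambda_j.
\end{equation}
Since $\eta_j\lambda_j<0$, the number $\lambda_j$ determines $\eta_j$ and $\lambda_{j+1}$, and hence all later signs. No nontrivial shift fixes $\eta$, so the $\lambda_j$ are distinct. In particular $\lambda_0\neq-1$, since otherwise $\lambda_1=-1$ as well.

Choose pairs $(U_j,V_j)$ of anticommuting symmetries in $M_2(\bb C)$ such that $(U_j,V_j)$ equals $(U_{j-1},V_{j-1})$ if $\eta_j=+$, and equals $(V_{j-1},U_{j-1})$ if $\eta_j=-$. This is possible on $\bb Z_L$ because the number of minus signs is even. Define symmetries
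$$
a_j=\sqrt{\tfrac{1+\lambda_{j+1}}2}\,U_j+\sqrt{\tfrac{1-\lambda_{j+1}}2}\,V_j,\qquad
b_j=\sqrt{\tfrac{1+\lambda_{j+1}}2}\,U_j-\sqrt{\tfrac{1-\lambda_{j+1}}2}\,V_j.
$$
Since $1+\lambda_{j+1}=4(1+\eta_j\lambda_j)$, we have
\begin{equation}\label{ab}
a_jb_j+b_ja_j=2\lambda_{j+1},\qquad a_j+b_j=2(a_{j-1}+\eta_jb_{j-1}).
\end{equation}

\subsection{The Symmetries}

Let $M=M_L(\bb C)\otimes M_2(\bb C)\otimes M_1$. We regard each tensor factor as a subalgebra, and we evaluate elements of $\Gamma$ at $d$. For $i=0,1$ put
\begin{align*}
z_i&=\sum E_{jj},& s_i&=\sum(E_{j+1,j}+E_{j,j+1}),\\
\sigma_i&=\sum\eta_j(E_{jj}+E_{j+1,j+1}),& t_i&=\sum(E_{j+1,j}+E_{j,j+1})\,g_j,\\
A_i&=\sum(E_{jj}+E_{j+1,j+1})\,a_j,& B_i&=\sum(E_{jj}+E_{j+1,j+1})\,b_j,
\end{align*}
where each sum runs over the $j\in\bb Z_L$ with $j\equiv i\pmod 2$. The $z_i$ are complementary projections and the other elements are symmetries. The symmetry $z=z_0-z_1$ anticommutes with $s_0$ and $s_1$. We also need the projections
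$$
R=E_{00},\qquad P=\frac1L\sum_{j,k}E_{jk},\qquad Q=\frac1L\sum_{j,k}E_{jk}\,w_jw_k^*.
$$
The definitions and \eqref{ab} give the following relations:
\begin{gather}
(A_i+B_i)z_i=2(A_{1-i}+\sigma_iB_{1-i})z_i,\label{r1}\\
t_i=s_ig_i^+\,\frac{1+\sigma_i}2+s_ig_i^-\,\frac{1-\sigma_i}2,\label{r2}\\
(A_1+B_1)^2R=(2+2\lambda_0)R,\label{r3}\\
zR=R,\qquad s_iP=P,\qquad t_iQ=Q,\label{r4}\\
\tau(R)=\tau(P)=\tau(Q)=1/L,\qquad\tau(Rd_1)=0.\label{r5}
\end{gather}
Our family consists of the symmetries below.
\begin{enumerate}
\item[(a)] The seven symmetries $z$, $2R-1$, $2P-1$, $2Q-1$, $d_1$, $d_2$, $d_3$.
\item[(b)] For $i=0,1$, the five symmetries $s_i$, $\sigma_i$, $A_i$, $B_i$, $(s_i+z)/\sqrt2$.
\item[(c)] For $i=0,1$, the witnesses of the twelve commuting pairs
\begin{gather*}
(A_i,z),\quad(B_i,z),\quad(A_i,s_i),\quad(B_i,s_i),\quad(s_i,d_1),\quad(s_i,d_2),\quad(s_i,d_3),\\
(\sigma_i,A_{1-i}),\quad(\sigma_i,B_{1-i}),\quad(\sigma_iB_{1-i},z),\quad(\sigma_i,s_ig_i^+),\quad(\sigma_i,s_ig_i^-).
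\end{gather*}
\item[(d)] The five witnesses of $2R-1$ with $A_1$, $B_1$, $d_1$, $d_2$, $d_3$.
\item[(e)] The symmetry $(2+2\lambda_0)^{-1/2}(A_1+B_1)R+1-R$.
\end{enumerate}
Their number is $7+10+24+5+1=47$.

\subsection{Reading the Walk}

Suppose that a family of symmetries in a tracial algebra $N$ has the same Gram matrix. We apply the map $v\mapsto v'$ of Subsection \ref{enough}, and for the next two lemmas we omit the primes.

\begin{lemma}\label{transfer}
In $N$ the pairs in \textup{(c)} and \textup{(d)} commute, $z$ anticommutes with each $s_i$, each $t_i$ is a symmetry, and \eqref{r1}--\eqref{r5} hold.
\end{lemma}

\begin{proof}
Apply Lemma \ref{witness} to the pairs in the order listed. The products $\sigma_iB_{1-i}$ and $s_ig_i^\pm$ are shown to be good before they are used. This gives the commutation relations, and it shows that the product of each pair lies in $V$ and is sent to the product of the images. Hence \eqref{r1}, \eqref{r2} and the formula in (e) are linear relations in $V$, and they hold in $N$. Squaring the symmetry in (e) gives \eqref{r3}. Anticommutation follows from (b).

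By \eqref{r2}, $t_i$ is a symmetry, since $\sigma_i$ commutes with the symmetries $s_ig_i^\pm$. For a symmetry $u$ and a projection $p$, the relation $up=p$ is equivalent to $\tau(up)=\tau(p)$. So \eqref{r4}, like \eqref{r5}, depends only on the Gram matrix.
\end{proof}

\begin{lemma}\label{read}
In $N$ we have $\tau(PQ)=L^{-2}\tau(RSS^*)$.
\end{lemma}

\begin{proof}
Put $c_i=(A_iB_i+B_iA_i)/2$. This is a selfadjoint contraction which commutes with $s_i$, $z$ and $\sigma_{1-i}$. Also $\sigma_i$ commutes with $z$, since $\sigma_iB_{1-i}$ and $B_{1-i}$ do. Squaring \eqref{r1} therefore gives
\begin{equation}\label{square}
c_iz_i=(3+4\sigma_ic_{1-i})z_i.
\end{equation}
We read the subscripts of $z,s,t,\sigma,c$ modulo $2$. Define partial isometries by $X_0=R$ and $X_{j+1}=s_jX_j$. We claim that
\begin{equation}\label{claim}
z_jX_j=X_j,\qquad c_{j-1}X_j=\lambda_jX_j,\qquad\sigma_jX_j=\eta_jX_j.
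\end{equation}
The first two identities hold for $j=0$ by \eqref{r4} and \eqref{r3}. Assume that they hold for $j$, and put $Y=(1-\eta_j\sigma_j)X_j$. Then $z_jY=Y$, $c_{j-1}Y=\lambda_jY$ and $\sigma_jY=-\eta_jY$. By \eqref{square} and \eqref{tent},
$$
c_jY=(3-4\eta_j\lambda_j)Y=(6-\lambda_{j+1})Y.
$$
As $\|c_j\|\leq1$, we get $Y=0$, which is the third identity. Now \eqref{square} gives $c_jX_j=\lambda_{j+1}X_j$. Since $s_j$ commutes with $c_j$ and anticommutes with $z$, the first two identities hold for $j+1$. This proves \eqref{claim}.

The projections $X_jX_j^*$, $0\leq j<L$, are pairwise orthogonal. For indices of different parity this follows from the first identity in \eqref{claim}. For indices of equal parity it follows from the second, because the $\lambda_j$ are distinct. Each of these projections has trace $1/L$, so
\begin{equation}\label{tower}
\sum_{j=0}^{L-1}X_jX_j^*=1.
\end{equation}

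The symmetries $d_1,d_2,d_3$ commute with every $X_j$. By \eqref{r2} and \eqref{claim},
$$
t_jX_jw_j=s_jg_jX_jw_j=X_{j+1}w_{j+1}.
$$
Together with \eqref{r4} this gives $QX_j=QRw_j^*$ and $PX_j=PR$. Inserting \eqref{tower} into $Q^2$, $P^2$ and $QP$, we find
$$
Q=L\,QRQ,\qquad P=L\,PRP,\qquad QP=QRS^*RP.
$$
Thus $\sqrt L\,RQ$ is a partial isometry with initial projection $Q$ and final projection below $R$. Since $\tau(Q)=\tau(R)$, we have $L\,RQR=R$. Likewise $L\,RPR=R$. Therefore
$$
\tau(PQ)=\|QP\|_2^2=\tau\big(S\,(RQR)\,S^*\,(RPR)\big)=L^{-2}\tau(RSS^*).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
Suppose that $N$ is embeddable, and restore the primes. By \eqref{r5} the triple $\tilde d=(R'd_1',R'd_2',R'd_3')$ is balanced in the embeddable algebra $R'NR'$. Lemma \ref{read} applies both to $N$ and to $M$, and $\tau(PQ)$ is determined by the Gram matrix. Hence
$$
\|S(\tilde d)\|_2^2=L^3\tau(P'Q')=L^3\tau(PQ)=\|S(d)\|_2^2.
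$$
This contradicts Proposition \ref{walk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(P_{x1},P_{x2})$ be the spectral projections of the $x$th symmetry in Theorem \ref{gram}. The correlation $\tau(P_{xa}P_{yb})$ lies in $C_{qc}(47,2)$. Any state $\omega$ which realizes it vanishes on $(e_{xa}\otimes1-1\otimes e_{xa})^2$, and so $\omega(e_{xa}e_{yb}\otimes1)=\tau(P_{xa}P_{yb})$. If $\omega$ factored through the minimal tensor product, Lemma \ref{trace} would give symmetries with the same Gram matrix in an embeddable algebra.
\end{proof}

The same bound carries over to the matrices of unitary moments of Dykema and Juschenko \cite{DJ}. The passage from projections to unitaries follows Musat and R\o rdam \cite{MR}.

\begin{corollary}
There are $95$ unitaries $v_x$ in a tracial algebra such that the matrix $(\tau(v_x^*v_y))$ is not a limit of matrices of this form arising from unitaries in matrix algebras.
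\end{corollary}

\begin{proof}
Take $1$, the $47$ symmetries $u_x$, and the unitaries $(1+iu_x)/\sqrt2$. If their matrix were such a limit, it would be realized by unitaries in an embeddable algebra, and we could assume that the first of them is $1$. Linear relations are preserved, so both $u_x'$ and $(1+iu_x')/\sqrt2$ would be unitary. This forces $u_x'$ to be selfadjoint, contrary to Theorem \ref{gram}.
\end{proof}

\section{Reduction to Two Measurements}

In this section the parties draw their own questions by measuring a shared state. This is the idea of introspection, due to Natarajan and Wright \cite{NW} and used in \cite{JNVWY} and \cite{NZ}. That two measurements can certify a maximally entangled state of any dimension was shown in \cite{SSKA}. We use a certificate based on a rank one perturbation, in which one of the two measurements is binary.

\begin{lemma}\label{rankone}
Let $Z=\sum_{x=1}^n\mu_xP_x$ and $W=\sum_{y=1}^n\nu_yR_y$ in a tracial algebra, where $(P_x)$ and $(R_y)$ are PVMs of projections of trace $1/n$, and the $2n$ real numbers $\mu_x,\nu_y$ are distinct. Suppose that $e=W-Z$ is a projection of trace $1/n$. Then $eP_xe=\alpha_xe$ and $eR_ye=\beta_ye$, with scalars which depend only on the numbers $\mu_x,\nu_y$.
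\end{lemma}

\begin{proof}
We have $R_y=(\nu_y-Z)^{-1}eR_y$. So the right support of $eR_y$ is $R_y$. Its left support has the same trace and lies below $e$, so it equals $e$. From $eR_y=e(\nu_y-Z)^{-1}e\cdot eR_y$ we now obtain
$$
\sum_{x=1}^n\frac{eP_xe}{\nu_y-\mu_x}=e\qquad(1\leq y\leq n).
$$
The Cauchy matrix $((\nu_y-\mu_x)^{-1})$ is invertible, and the first assertion follows. For the second, replace $(Z,W)$ by $(-W,-Z)$.
\end{proof}

For a scenario $\bk$ we write $|\bk|=k_1+\dots+k_n$.

\begin{theorem}\label{two}
Let $\bk$ and $\bl$ be scenarios with $n\geq2$ measurements each. Put $\hat\bk=(2,|\bk|)$ and $\hat\bl=(2,|\bl|)$. There is an injective affine map $\Theta:C_{qc}(\bk,\bl)\to C_{qc}(\hat\bk,\hat\bl)$ such that, for $t\in\{q,qa\}$,
$$
p\in C_t(\bk,\bl)\iff\Theta(p)\in C_t(\hat\bk,\hat\bl).
$$
\end{theorem}

\begin{proof}
In $M_n(\bb C)$ let $Z=\sum_xxE_{xx}$, let $e$ be the projection onto the constant vectors, and put $W=Z+e$. The equation $\sum_x(\nu-x)^{-1}=n$ has $n$ distinct real roots $\nu_y$, none of them in $\{1,\dots,n\}$, and these are the eigenvalues of $W$. The spectral projections $R_y$ of $W$ are real matrices. The scalars $\alpha_x,\beta_y$ of Lemma \ref{rankone} are positive, since $Z$ and $W$ have no common eigenvalue. From $(\nu_y-x)E_{xx}R_y=E_{xx}eR_y$ we get
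\begin{equation}\label{overlap}
(\nu_y-x)^2\,\tau(E_{xx}R_y)=\alpha_x\beta_y/n.
\end{equation}

Take a realization of $p$ and tensor it with the state $a\otimes b\mapsto\tau(ab^{T})$ on $M_n(\bb C)\otimes M_n(\bb C)$. Both parties use $(e\otimes1,(1-e)\otimes1)$ as their first measurement. Their second measurements are $(E_{xx}\otimes e_{xa})_{x,a}$ and $(R_y\otimes e_{yb})_{y,b}$. Let $\Theta(p)$ be the resulting correlation. It is an affine function of $p$, and its entries for the two second measurements are
\begin{equation}\label{entries}
\tau(E_{xx}R_y)\,p(a,b|x,y).
\end{equation}
So $\Theta$ is injective by \eqref{overlap}. It clearly maps $C_t$ into $C_t$.

Conversely, take a realization of $\Theta(p)$ of type $t$, with unit vector $\psi$. Denote the projections of the first party by $e_A$ and $P_{xa}$, and those of the second by $e_B$ and $Q_{yb}$. Put
$$
P_x=\sum_aP_{xa},\qquad Q_y=\sum_bQ_{yb},\qquad Z_A=\sum_xxP_x,\qquad W_B=\sum_y\nu_yQ_y.
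$$
The norm of $(e_A-e_B)\psi$ is determined by the correlation, so it is zero. It follows that $\langle Z_A\psi,e_A\psi\rangle=\langle Z_A\psi,e_B\psi\rangle$, and then the norm of $(Z_A+e_A-W_B)\psi$ is also determined by the correlation. It vanishes in the realization constructed above. Hence
\begin{equation}\label{vec}
e_A\psi=e_B\psi=(W_B-Z_A)\psi.
\end{equation}

By Lemma \ref{trace}, the vector $\psi$ defines a trace on the unital C*-algebra generated by $Z_A,e_A$, and on the one generated by $W_B,e_B$. By \eqref{vec} and commutation, $(Z_A+e_A)^j\psi=W_B^j\psi$ and $(W_B-e_B)^j\psi=Z_A^j\psi$ for all $j$. So $Z_A+e_A$ has the distribution of $W$, and $W_B-e_B$ has that of $Z$. We may therefore apply Lemma \ref{rankone} in the GNS representations of these two traces. It shows that the unit vector $\xi=\sqrt n\,e_A\psi$ is fixed by
$$
T_x=\alpha_x^{-1}e_AP_xe_A\qquad\text{and by}\qquad\beta_y^{-1}e_BQ_ye_B.
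$$

Let $\gamma(s)=\max(1,s)^{-1/2}$ and define POVMs
$$
G_{xa}=\alpha_x^{-1}\gamma(T_x)\,e_AP_{xa}e_A\,\gamma(T_x)+\delta_{a1}\big(1-T_x\gamma(T_x)^2\big).
$$
Define $H_{yb}$ in the same way for the second party. The last term annihilates $\xi$, while $\gamma(T_x)$, $e_A$ and $e_B$ fix it. By \eqref{vec} we also have $P_xQ_y\xi=\sqrt n\,(\nu_y-x)P_xQ_y\psi$. Therefore
$$
\langle G_{xa}H_{yb}\xi,\xi\rangle
=\frac{\langle P_{xa}Q_{yb}\xi,\xi\rangle}{\alpha_x\beta_y}
=\frac{n(\nu_y-x)^2}{\alpha_x\beta_y}\langle P_{xa}Q_{yb}\psi,\psi\rangle
=p(a,b|x,y),
$$
where the last step uses \eqref{overlap} and \eqref{entries}. Each party's new POVMs lie in that party's C*-algebra, and $\xi$ is a vector in the given representation. Hence $p\in C_t(\bk,\bl)$.
\end{proof}

\begin{remark}
The formula for $\Theta(p)$ makes sense for every $p$ in the affine span of $C_{qc}(\bk,\bl)$, and the converse argument applies there, also for $t=qc$. So each $C_t(\bk,\bl)$ is an affine section of $C_t(\hat\bk,\hat\bl)$.
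\end{remark}

\begin{corollary}\label{cor94}
For $\bk=(2,94)$ we have $C_{qa}(\bk,\bk)\neq C_{qc}(\bk,\bk)$. For $\bk=(2,10)$ the set $C_q(\bk,\bk)$ is not closed.
\end{corollary}

\begin{proof}
Apply Theorem \ref{two} to Theorem \ref{A}, and to the theorem of Dykema, Paulsen and Prakash \cite{DPP} that $C_q(5,2)\neq C_{qa}(5,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{cor94}. If $n=1$ then the algebras are commutative, so (3) implies (1).
\end{proof}

\section{Shadows of a Pair of Selfadjoint Elements}

We turn to the one sided problem. The following definition records the information that a small first party will let us transfer to an embeddable algebra. Given pairs $(Z,X)$ and $(Z',X')$ and a real combination $h=c_0+c_1Z+c_2X$, we write $h'=c_0+c_1Z'+c_2X'$.

\begin{definition}\label{shadow}
Let $(Z,X)$ and $(Z',X')$ be pairs of selfadjoint elements in tracial algebras $M$ and $N$. We say that $(Z',X')$ is a \textit{shadow} of $(Z,X)$ if
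\begin{enumerate}
\item $h$ and $h'$ have the same distribution for every real combination $h$,
\item for any orthogonal projections $F_1,F_2\in M$ there are positive $G_1,G_2\in N$ with $G_1+G_2\leq1$ and $\tau(h'G_b)=\tau(hF_b)$ for $b=1,2$ and every $h$.
\end{enumerate}
\end{definition}

The idea of the next proof is to place the projections $q_j$ on the edges of a star. Each edge is in resonance for one linear combination of $Z$ and $X$, and so it can be seen in the spectrum of that combination.

\begin{proposition}\label{noshadow}
There is a pair of selfadjoint elements in a tracial algebra which has no shadow in an embeddable algebra.
\end{proposition}

\begin{proof}
In $M_{m+1}(M_0)$ put $e_0=E_{00}\otimes1$ and $e_j=E_{jj}\otimes q_j$ for $1\leq j\leq m$. Let $M$ be the corner defined by $e_0+\dots+e_m$. Put $K_0=0$, $K_j=(E_{0j}+E_{j0})\otimes q_j$ and $K=\sum_jK_j$. For small $\epsilon>0$ define
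$$
Z=\sum_{j=0}^mje_j,\qquad X=Z^2+\epsilon K.
$$
Suppose that for every $\epsilon$ this pair has a shadow $(Z',X')$ in an embeddable algebra $N_\epsilon$. We will solve \eqref{system} in a corner of an ultraproduct of the $N_\epsilon$. All implied constants are independent of $\epsilon$.

\smallskip
\noindent\textit{Step 1: the spectra.} For $0\leq i\leq m$ put
$$
D_i=Z^2-iZ=\sum_jj(j-i)e_j,\qquad h_i=X-iZ=D_i+\epsilon K.
$$
We remove the nonresonant part of $K$ by the usual first order change of basis. The skew-adjoint element
$$
Y_i=\sum_{l\neq0,i}\frac{(E_{l0}-E_{0l})\otimes q_l}{l(l-i)}
$$
satisfies $[D_i,Y_i]=K-K_i$. Hence, in operator norm,
\begin{equation}\label{conj}
\exp(\epsilon Y_i)\,h_i\exp(-\epsilon Y_i)=D_i+\epsilon K_i+O(\epsilon^2).
\end{equation}
We have $D_iK_i=0$. For $i\geq1$ the element $K_i$ is the difference of the orthogonal projections $r_i^\pm=(K_i^2\pm K_i)/2$, each of trace $\tau(e_i)$.

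It follows that the spectrum of $h_0$ lies within $O(\epsilon^2)$ of $\bb Z$. For $i\geq1$ the spectrum of $h_i$ lies within $O(\epsilon^2)$ of $\bb Z\cup\{\pm\epsilon\}$. Its spectral projections near $\epsilon$ and near $-\epsilon$ have trace $\tau(e_i)$, since the error in \eqref{conj} does not close the spectral gaps. By Definition \ref{shadow}(1) all of this holds for $h_i'$ too.

\smallskip
\noindent\textit{Step 2: the diagonal blocks.} Write $Z'=\sum_jje_j'$, so that $\tau(e_j')=\tau(e_j)$. The number $3\tau(XZ^2)$ is the coefficient of $s$ in $\tau((Z+sX)^3)$, so it is the same for the shadow. Consequently
$$
\|X'-Z'^2\|_2=\|X-Z^2\|_2=O(\epsilon).
$$
Fix $i$ and $j$, put $\mu=j(j-i)$, and let $E$ be the spectral projection of $h_i'$ for $(\mu-\frac12,\mu+\frac12)$. Since $(h_i'-\mu)e_j'=(X'-Z'^2)e_j'$, we have
\begin{equation}\label{local}
\|(1-E)e_j'\|_2\leq2\|(h_i'-\mu)e_j'\|_2=O(\epsilon).
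\end{equation}
Therefore
\begin{equation}\label{block}
\|e_j'(X'-Z'^2)e_j'-e_j'(h_i'-\mu)Ee_j'\|_1\leq\|h_i'-\mu\|\,\|(1-E)e_j'\|_2^2=O(\epsilon^2).
\end{equation}
For $i=0$, Step 1 gives $\|(h_0'-\mu)E\|=O(\epsilon^2)$. So $\|e_j'(X'-Z'^2)e_j'\|_1=O(\epsilon^2)$ for every $j$.

Now let $i\geq1$ and put
$$
T_i=\epsilon^{-1}h_i'\,1_{(-1/2,1/2)}(h_i').
$$
The spectrum of $T_i$ lies within $O(\epsilon)$ of $\{-1,0,1\}$. If $j\in\{0,i\}$ then $\mu=0$, and \eqref{block} gives $\|e_j'T_ie_j'\|_1=O(\epsilon)$. For every other $j$ we have $\|T_ie_j'\|_2=O(\epsilon)$ by \eqref{local}.

\smallskip
\noindent\textit{Step 3: the projections.} Let $N$ be a tracial ultraproduct of the $N_\epsilon$ along a sequence $\epsilon\to0$. We keep the same letters for the classes of bounded sequences. In $N$ the element $T_i$ is supported under $e_0'+e_i'$, its diagonal blocks vanish, and $T_i^2$ is a projection of trace $2\tau(e_i)$. So $T_i=v_i+v_i^*$ for the partial isometry $v_i=e_0'T_ie_i'$. Thus $q_i'=v_iv_i^*$ is a projection below $e_0'$, and
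\begin{equation}\label{ratio}
\tau(q_i')/\tau(e_0')=\tau(e_i)/\tau(e_0)=\tau(q_i).
\end{equation}
The projections $\rho_i^\pm=(T_i^2\pm T_i)/2$ lie below $e_0'+e_i'$ and satisfy $e_0'\rho_i^\pm e_0'=q_i'/2$.

\smallskip
\noindent\textit{Step 4: orthogonality.} Suppose that $1\leq i<j$ and $q_iq_j=0$. Then the projections
\begin{align*}
F_1&=r_i^-+\sum_{0<l<i}e_l=1_{(-\infty,-\epsilon/2)}(D_i+\epsilon K_i),\\
F_2&=r_j^++\sum_{l>j}e_l=1_{(\epsilon/2,\infty)}(D_j+\epsilon K_j)
\end{align*}
are orthogonal. Let $G_1,G_2\in N_\epsilon$ be as in Definition \ref{shadow}(2). Put
$$
P_1=1_{(-\infty,-\epsilon/2)}(h_i'),\qquad P_2=1_{(\epsilon/2,\infty)}(h_j'),\qquad k=h_j-\epsilon/2.
$$
Since $F_2$ commutes with $D_j$, we have $\tau([D_j,Y_j]F_2)=0$. By \eqref{conj},
$$
\tau(kF_2)=\tau\big((D_j+\epsilon K_j-\epsilon/2)_+\big)=\tau(k_+)+O(\epsilon^2).
$$
Both $\tau(kF_2)$ and $\tau(k_+)$ are preserved in the shadow. For small $\epsilon$ the spectrum of $k'$ avoids $(-\epsilon/4,\epsilon/4)$. Hence
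$$
\frac\epsilon4\,\tau(P_2(1-G_2))\leq\tau(k_+'(1-G_2))+\tau(k_-'G_2)=\tau(k_+')-\tau(k'G_2)=O(\epsilon^2).
$$
So $G_2P_2=P_2$ in $N$. The same argument with $k=-h_i-\epsilon/2$ gives $G_1P_1=P_1$. As $G_1+G_2\leq1$, we conclude that $P_1P_2=0$ in $N$.

Now $\rho_i^-\leq P_1$ and $\rho_j^+\leq P_2$. Therefore $\rho_i^-e_0'\rho_j^+=\rho_i^-\rho_j^+=0$, and compression by $e_0'$ gives $q_i'q_j'=0$.

\smallskip
The $q_i'$ thus satisfy all the orthogonality relations of the $q_i$. By \eqref{ratio} their sum over each block is $e_0'$. So they solve \eqref{system} in the embeddable algebra $e_0'Ne_0'$, contrary to Theorem \ref{MIP}.
\end{proof}

\section{The One Sided Problem}

It remains to produce shadows from Tsirelson's equality. The second party does this by measuring spectral projections of linear combinations of the first party's observables. A related use of such measurements occurs in the post-hoc self-testing of \cite{CMV}.

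\begin{lemma}\label{distribution}
Let $h\in M$ and $h'\in N$ be selfadjoint elements of tracial algebras with $\tau(h^2)=\tau(h'^2)$. Suppose that for every projection $F\in M$ there is $G\in N$ with $0\leq G\leq1$, $\tau(G)=\tau(F)$ and $\tau(h'G)=\tau(hF)$. Then $h$ and $h'$ have the same distribution.
\end{lemma}

\begin{proof}
Taking $F=1$ gives $\tau(h')=\tau(h)$. Taking $F=1_{(s,\infty)}(h)$ gives
$$
\tau((h'-s)_+)\geq\tau((h'-s)G)=\tau((h-s)_+).
$$
For large $c$, the integrals of the two sides over $s\in[-c,c]$ are $\tau((h'+c)^2)/2$ and $\tau((h+c)^2)/2$, which are equal. By continuity, equality holds for every $s$. Now differentiate twice in the sense of distributions.
\end{proof}

\begin{lemma}\label{partner}
Suppose that $\bk$ satisfies condition \textup{(2)} of Theorem \ref{C}, and let $\pi:\cl A_{\bk}\to M$ be a unital $*$-homomorphism into a tracial algebra. Then there are an embeddable algebra $N$ and a unital $*$-homomorphism $\pi':\cl A_{\bk}\to N$ such that
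\begin{enumerate}
\item for every PVM $(F_1,F_2,F_3)$ in $M$ there is a POVM $(G_1,G_2,G_3)$ in $N$ with $\tau(\pi'(h)G_b)=\tau(\pi(h)F_b)$ for all $b$ and all $h\in\cl F_{\bk}$,
\item $\pi(h)$ and $\pi'(h)$ have the same distribution for every selfadjoint $h\in\cl F_{\bk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cl B$ be the universal unital C*-algebra generated by one PVM $(f^F_b)_{b=1}^3$ for each PVM $F=(F_b)_{b=1}^3$ in $M$. Consider the equations
$$
\omega(h\otimes f_b^F)=\tau(\pi(h)F_b)\qquad(h\in\cl F_{\bk}).
$$
For any finite set of $F$'s they are satisfied by a state on $\cl A_{\bk}\otimes_{\min}\cl B$. This follows from the hypothesis, the injectivity of the minimal tensor product, and extension of states. By weak* compactness a single state $\omega$ satisfies all of them.

For a generator $e=e_{xa}$ take $F=(\pi(e),1-\pi(e),0)$. Then $\omega$ vanishes on $(e\otimes1-1\otimes f_1^F)^2$. By Lemma \ref{trace}, $\omega(\,\cdot\otimes1)$ is a trace whose GNS representation $\pi'$ generates an embeddable algebra $N$. Moreover $\tau(\pi'(h)\pi'(e))=\tau(\pi(h)\pi(e))$ for $h\in\cl F_{\bk}$, so second moments are preserved.

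The positive functionals $\omega(\,\cdot\otimes f_b^F)$, $b=1,2,3$, add up to this trace. Their Radon--Nikodym derivatives form a POVM in $N$, which proves (1). Now (2) follows from Lemma \ref{distribution}.
\end{proof}

\begin{proposition}\label{shadows}
Suppose that $\bk=(2,3)$ or $\bk=(2,2,2)$ satisfies condition \textup{(2)} of Theorem \ref{C}. Then every pair of selfadjoint elements in a tracial algebra has a shadow in an embeddable algebra.
\end{proposition}

\begin{proof}
Let $(H_1,H_2)$ be such a pair in $M$. After translating and rescaling we may assume that $H_1$, $H_2$ and $H_3=1-H_1-H_2$ are positive. Let $v$ be the column with entries $H_1^{1/2},H_2^{1/2},H_3^{1/2}$. In $M_3(M)$ put $e=vv^*$ and $f_i=E_{ii}$. The map $a\mapsto vav^*$ identifies $M$ with the corner $eM_3(M)e$, preserves normalized traces, and sends $H_i$ to $ef_ie$.

Define $\pi$ by the PVMs $(e,1-e)$ and $(f_1,f_2,f_3)$ in the first case. In the second case use $(e,1-e)$, $(f_1,1-f_1)$ and $(f_2,1-f_2)$. Apply Lemma \ref{partner}, and let $e',f_1',f_2'\in N$ be the corresponding projections. We claim that $(e'f_1'e',e'f_2'e')$ is a shadow of $(H_1,H_2)$ in $e'Ne'$. Note that $\tau(e')=\tau(e)=1/3$.

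Let $F_1,F_2\leq e$ be orthogonal projections, and complete them to a PVM with three outcomes. The associated $G_1,G_2$ satisfy $\tau((1-e')G_b)=0$, so they lie in $e'Ne'$. They also satisfy
$$
\tau(G_b)=\tau(F_b),\qquad\tau(e'f_i'e'G_b)=\tau(f_i'G_b)=\tau(ef_ieF_b).
$$
This is condition (2) of Definition \ref{shadow}.

Let $g$ be a real linear combination of $f_1$ and $f_2$, and let $g'$ be the same combination of $f_1'$ and $f_2'$. The coefficients of $s^2$ in $\tau((e+sg)^3)$ and in $\tau((e+sg)^4)$ are
$$
3\tau(eg^2)\qquad\text{and}\qquad4\tau(eg^2)+2\tau(egeg).
$$
So Lemma \ref{partner}(2) gives $\tau((e'g'e')^2)=\tau((ege)^2)$. Lemma \ref{distribution}, applied in the two corners, now gives condition (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (1) implies (2). By Propositions \ref{noshadow} and \ref{shadows}, condition (2) fails for $(2,3)$ and for $(2,2,2)$. Up to reordering, every scenario not listed in (3) is obtained from one of these by adding measurements and outcomes. So (2) implies (3).

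Under (3), the algebra $\cl A_{\bk}$ is commutative or is the C*-algebra of the amenable group $\bb Z_2*\bb Z_2$. In either case it is nuclear, and (1) follows.
\end{proof}

We close with what is left open. By Theorems \ref{A} and \ref{B}, for $n,k\geq2$ the equality $C_{qa}(n,k)=C_{qc}(n,k)$ can hold only if $n\leq46$ and $k\leq93$.

\begin{question}
Does it hold for any such pair other than $(2,2)$? In particular, does it hold for $(3,2)$ or for $(2,3)$?
\end{question}

The proof of Theorem \ref{C} uses compactness and gives no bound on the number of measurements of the second party. It uses their third outcome only in Step 4 of Proposition \ref{noshadow}.

\begin{question}
Let $\bk=(2,3)$. Is $C_{qa}(\bk,\bl)=C_{qc}(\bk,\bl)$ whenever all the measurements in $\bl$ are binary?
\end{question}

\end{document}
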